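\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Power variations of fractional Brownian motion in Brownian time along the uniform partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the power variations of fractional Brownian motion in Brownian time along the deterministic uniform partition. The results are functional, cover every Hurst parameter, and allow any square integrable function in place of the power. We obtain the same generality along the hitting times used in earlier work. For odd powers, the two partitions lead to different rates and different limits.
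\end{abstract}

\section{Introduction}

The power variations of a process measure the roughness of its paths. Here the process is the \emph{fractional Brownian motion in Brownian time} $Z=X\circ Y$, built from a two-sided fractional Brownian motion $X$ with Hurst parameter $H\in(0,1)$ and an independent standard Brownian motion $Y$. The case $H=1/2$ is the iterated Brownian motion of Burdzy \cite{Bu1}. Write $\Delta_{k,n}Z=Z_{(k+1)/n}-Z_{k/n}$. For a Borel function $f$, we are interested in the behavior, as $n\to\infty$, of
\[
U_n(f,t)=\sum_{k=0}^{\fl{nt}-1}\bigl(f(n^{H/2}\Delta_{k,n}Z)-E[f(Z_1)]\bigr),\qquad t\ge0 .
\]

For $H=1/2$, Burdzy \cite{Bu2} computed the quartic variation and found a Brownian limit for the signed quadratic variation, $f(x)=x|x|$. Later work has avoided the uniform partition, along which $X$ and $Y$ do not separate. Khoshnevisan and Lewis \cite{KL1} replaced it by the hitting times $T_{0,n}=0$ and $T_{k+1,n}=\inf\{s>T_{k,n}:|Y_s-Y_{T_{k,n}}|=n^{-1/2}\}$, with $n$ a power of $2$. This leads to
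\[
V_n(f,t)=\sum_{k=0}^{\fl{nt}-1}\Bigl(f\bigl(n^{H/2}(Z_{T_{k+1,n}}-Z_{T_{k,n}})\bigr)-E[f(X_1)]\Bigr).
\]
They treated the powers $2,3,4$ for $H=1/2$, and Nourdin and Peccati \cite{NP} added weights and higher powers. Zeineddine \cite[Theorem 1.1]{Z1} proved the convergence of the finite-dimensional distributions (f.d.d.) of $V_n$ for odd Hermite polynomials when $H\le1/2$, and for even ones when $H<3/4$. Odd powers with $H>1/2$ were handled in \cite{Z2}. Nualart and Zeineddine \cite{NZ} obtained functional convergence for weighted odd powers when $H<1/2$. The problem of finding the fluctuations of $U_n$ itself is raised in \cite{Z1,Z2} and set aside there as difficult, with a reference to \cite[Problem 5.1]{KL2}. Our main result solves it.

We need some notation. Let $N$ have the standard Gaussian law $\mu$, let $H_q$ be the $q$th Hermite polynomial, and put
\[
h_q=1-\frac1{2q},\qquad h_\infty=1,\qquad \kappa_q=\sqrt{q!\,(H(2H-1))^q}\quad(H>1/2).
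\]
We write $L_t^x$ for the local time of $Y$. The letters $W$ and $B$ denote a one-sided and a two-sided standard Brownian motion, independent of $(X,Y)$. For $H>h_q$, $R^{(q)}$ is the Hermite process of order $q$ built from $X$ in (\ref{hermite}). If $E[f(Z_1)^2]<\infty$, set
\[
a_q(u)=\frac1{q!}E\bigl[f(|u|^HN)H_q(N)\bigr],\qquad c_q=\int_\R a_q(u)\,|u|^{q(1-H)}\mu(du).
\]
The \emph{averaged rank} of an even function $f$ is the least even $q\ge2$ with $c_q\neq0$, or $\infty$ if there is none.

The notation $\zeta_n\Rightarrow\zeta$ means that $(X,Y,\zeta_n)$ converges in law to $(X,Y,\zeta)$, the last coordinate being taken in the Skorohod space $D([0,\infty))$. This is stable convergence. In particular it holds in probability when $\zeta$ is a function of $(X,Y)$.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and assume that $E[f(Z_1)^2]<\infty$.
\begin{enumerate}
\item[(1)] If $f$ is odd, then
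\begin{equation}\label{odd}
n^{-1/2}U_n(f,t)\Rightarrow\sigma(f)W_t,
\end{equation}
where $\sigma(f)^2=E[f(Z_1)^2]+2\sum_{k\ge1}E[f(Z_1)f(Z_{k+1}-Z_k)]$. Moreover, $\sigma(f)=0$ if and only if $f$ is a.e.\ linear.
\item[(2)] If $f$ is even, not a.e.\ constant, and has averaged rank $d$, then
\begin{equation}\label{even}
\begin{aligned}
n^{-3/4}U_n(f,t)&\Rightarrow\gamma(f)\int_\R L_t^x\,dB_x&&\text{if }H<h_d,\\
n^{-3/4}(\log n)^{-1/2}U_n(f,t)&\Rightarrow c_d\kappa_d\int_\R L_t^x\,dB_x&&\text{if }H=h_d,\\
n^{d(1-H)/2-1}U_n(f,t)&\Rightarrow c_d\int_\R L_t^x\,dR^{(d)}_x&&\text{if }H>h_d.
\end{aligned}
\end{equation}
In the first line, $\gamma(f)$ is given by (\ref{gamma}) and is strictly positive.
\end{enumerate}
For finitely many functions $f$, these convergences hold jointly. The processes $\sigma(f)W$ then form a multidimensional Brownian motion, with covariances obtained by polarizing $\sigma^2$, and likewise for the processes $\gamma(f)B$. The second line of (\ref{even}) uses one further Brownian motion, common to all $f$. These three objects and $(X,Y)$ are mutually independent.
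\end{theorem}

The process $\int L_t^x\,dB_x$ is the Brownian motion in random scenery of Kesten and Spitzer \cite{KS}. Splitting $f$ into its odd and even parts, we get a rate and a non-degenerate limit for every square integrable $f$ that is not affine. For affine $f$ the sum telescopes. For the powers, with $m_p=E|N|^p$, the theorem reads as follows.

\begin{cor}\label{cor}
Let $H\in(0,1)$ and let $p>0$ be real.
\begin{enumerate}
\item[(1)] If $p\ne1$, there is $\sigma>0$ such that
\[
n^{(pH-1)/2}\sum_{k<\fl{nt}}\operatorname{sgn}(\Delta_{k,n}Z)\,|\Delta_{k,n}Z|^p\Rightarrow\sigma W_t .
\]
\item[(2)] The process $n^{pH/2}\sum_{k<\fl{nt}}\bigl(|\Delta_{k,n}Z|^p-E|\Delta_{k,n}Z|^p\bigr)$ obeys (\ref{even}) with $d=2$ and $c_2=\frac p2m_pm_{2+(p-2)H}$. Its order is $n^{3/4}$, $n^{3/4}\sqrt{\log n}$ or $n^H$ according as $H<3/4$, $H=3/4$ or $H>3/4$.
\end{enumerate}
\end{cor}

The next theorem extends \cite[Theorem 1.1]{Z1} to all $H$, to square integrable functions, and to functional convergence. Let $\rho(y)=\frac12(|y+1|^{2H}+|y-1|^{2H}-2|y|^{2H})$, and define
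\[
\beta_{d,n}=n^{1/4},\qquad n^{1/4}\sqrt{\log n},\qquad n^{(1-d(1-H))/2}
\]
according as $H<h_d$, $H=h_d$ or $H>h_d$.

\begin{theorem}\label{hit}
Let $H\in(0,1)$, and let $f-E[f(N)]=\sum_{q\ge d}b_qH_q$ in $L^2(\mu)$, with $d\ge2$ and $b_d\ne0$. According as $H<h_d$, $H=h_d$ or $H>h_d$, let $A$ be $\varsigma(f)B$, $b_d\kappa_dB$ or $b_dR^{(d)}$, where $\varsigma(f)^2=\sum_qq!\,b_q^2\sum_{j\in\Z}\rho(j)^q$.
\begin{enumerate}
\item[(1)] If $f$ is odd, then $\beta_{d,n}^{-1}V_n(f,t)\Rightarrow A_{Y_t}$.
\item[(2)] If $f$ is even, then $(\sqrt n\,\beta_{d,n})^{-1}V_n(f,t)\Rightarrow\int_\R L_t^x\,dA_x$.
\end{enumerate}
For finitely many $f$ the convergences hold jointly. The covariances of the processes $\varsigma(f)B$ are obtained by polarization, and the case $H=h_d$ uses one further independent Brownian motion.
\end{theorem}

Nothing is lost by taking $d\ge2$, since $V_n(H_1,t)=n^{H/2}Z_{T_{\fl{nt},n}}$. The two theorems show that the hitting times do not mimic the uniform partition. For $f(x)=x^3$ and $H\le1/2$, say, $V_n$ has order $n^{1/4}$ and a limit of iterated Brownian type, whereas $U_n$ has order $n^{1/2}$ and a Brownian limit. This changes the It\^o formula for $Z$, whose critical parameter along the hitting times is $H=1/6$ \cite{NoZ}.

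\begin{theorem}\label{ito}
Let $H\in(0,1)$, let $f$ be as in Theorem \ref{main}(1), and let $w$ be continuous. Then
\begin{equation}\label{weight}
n^{-1/2}\sum_{k<\fl{nt}}\frac{w(Z_{k/n})+w(Z_{(k+1)/n})}2f(n^{H/2}\Delta_{k,n}Z)\Rightarrow\sigma(f)\int_0^tw(Z_s)\,dW_s .
\end{equation}
For $\phi\in C^3(\R)$, with $\sigma_3=\sigma(x\mapsto x^3)>0$,
\begin{multline}\label{trap}
n^{(3H-1)/2}\Bigl(\sum_{k<\fl{nt}}\frac{\phi'(Z_{k/n})+\phi'(Z_{(k+1)/n})}2\Delta_{k,n}Z-\phi(Z_{\fl{nt}/n})+\phi(0)\Bigr)\\
\Rightarrow\frac{\sigma_3}{12}\int_0^t\phi'''(Z_s)\,dW_s .
\end{multline}
\end{theorem}

Thus symmetric Riemann sums along the uniform partition converge to $\phi(Z_t)-\phi(0)$ when $H>1/3$, and a correction term appears at $H=1/3$.

\begin{remark}
For polynomial $f$, integration by parts gives $c_q=E[Y_1^qf^{(q)}(Z_1)]/q!$, so every even averaged rank occurs. We do not treat weighted variations of even order.
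\end{remark}

The starting point of the proofs is to regard $X$, seen from the position of $Y$, as a reversible Markov process. The convergence in (\ref{odd}) then belongs to the theory of Kipnis and Varadhan \cite{KV} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW}. We prove it directly, using the forward--backward martingales of Lyons and Zheng \cite{LZ}. For even $f$, we use a representation of local time integrals that comes from homogenization theory \cite{IPP,Le}, and a truncation of spectral kernels in the spirit of \cite{CS}. The tightness argument in Theorem \ref{hit}(1) is due to Mansanarez, Poly and Zheng \cite{MPZ}.

Section \ref{s2} gathers the tools. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s3}, Theorem \ref{hit} in Section \ref{s4}, and Theorem \ref{ito} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Throughout, $n\ge2$, $T>0$ is a fixed time horizon, and $C$ is a constant independent of $n$.

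\subsection{The environment seen from $Y$}

Let $\nu$ be the law of $X$ on $\{\omega\in C(\R):\omega(0)=0\}$. The shifts $\tau_x\omega=\omega(x+\cdot)-\omega(x)$ form an ergodic flow preserving $\nu$. The processes $X^{(n)}_x=n^{H/2}X_{x/\sqrt n}$ and $Y^{(n)}_s=\sqrt n\,Y_{s/n}$ have the same joint law as $X$ and $Y$. Put
\[
\omega_s=\tau_{Y_s^{(n)}}X^{(n)},\qquad \xi_k=Y^{(n)}_k-Y^{(n)}_{k-1},\qquad\mathcal F_s=\sigma(X,\,Y^{(n)}_r:r\le s).
\]
We omit $n$, since the joint law of these objects does not depend on it.

The process $(\omega_s)$ is stationary and Markov, with semigroup $\mathcal P_s\psi(\omega)=E[\psi(\tau_{Y_s}\omega)]$. By Stone's theorem, $\psi\circ\tau_x=e^{ixD}\psi$ for a self-adjoint operator $D$ on $L^2(\nu)$, so $\mathcal P_s=e^{-sD^2/2}$. Hence $\mathcal P_1$ is nonnegative and fixes only the constants, and the stationary chain $(\omega_k,\xi_{k+1})_{k\ge0}$ is ergodic.

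Let $\LL=L^2(\nu\otimes\mu)$. For $\Phi\in\LL$ write
\[
\Phi_k=\Phi(\omega_k,\xi_{k+1}),\qquad\bar\Phi(\omega)=\int\Phi(\omega,u)\,\mu(du),
\]
so that $E[\Phi_k\mid\mathcal F_k]=\bar\Phi(\omega_k)$. The function $F(\omega,u)=f(\omega(u))-E[f(Z_1)]$ belongs to $\LL$, and
\[
U_n(f,t)=\sum_{k<\fl{nt}}F_k .
\]
Finally, for $g\in L^2(\nu)$ and $f\in L^2(\mu)$, and with $G_y=X^{(n)}_{y+1}-X^{(n)}_y$, define for $x\in\R$
\[
A_n[g](x)=\int_0^{\sqrt nx}g(\tau_yX^{(n)})\,dy,\qquad J_n[f](x)=\int_0^{\sqrt nx}f(G_{\fl y})\,dy .
\]

\subsection{The Peccati--Tudor and Breuer--Major theorems}

Let $e_x(\lambda)=\int_0^xe^{iy\lambda}dy$ and $\varphi_x(\lambda)=C_He_x(\lambda)|\lambda|^{1/2-H}$, where $C_H>0$ is such that $\|\varphi_1\|_2=1$. We use the spectral representation $X_x=I_1(\varphi_x)$. The associated multiple integrals $I_q$ act on symmetric kernels $k\in L^2(\R^q)$ with $k(-\lambda)=\overline{k(\lambda)}$. With $\Sigma=\lambda_1+\dots+\lambda_q$, one has
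\[
E[I_q(k)^2]=q!\|k\|_2^2,\qquad I_q(k)\circ\tau_x=I_q(e^{ix\Sigma}k),
\]
and $H_q(I_1(k))=I_q(k^{\otimes q})$ if $\|k\|_2=1$. The $r$th contraction is $(k\otimes_rk)(\lambda,\lambda')=\int_{\R^r}k(\lambda,z)k(\lambda',-z)\,dz$.

\begin{theorem}[Nualart--Peccati \cite{NuP}, Peccati--Tudor \cite{PT}]\label{pt}
Consider vectors $(I_{q_i}(k_{i,n}))_{i\le m}$, with fixed orders $q_i\ge1$, whose covariance matrices converge. They converge in law to the centered Gaussian vector with the limiting covariance if and only if each component has a Gaussian limit. The $i$th component has a Gaussian limit if and only if $\|k_{i,n}\otimes_rk_{i,n}\|_2\to0$ for $1\le r<q_i$.
\end{theorem}

\begin{theorem}[Breuer--Major \cite{BM}]\label{bm}
Let $q\ge2$ and $m\to\infty$. If $H<h_q$, then $m^{-1/2}\sum_{j<m}H_q(G_j)$ converges in law to $\mathcal N(0,q!\sum_j\rho(j)^q)$. If $H=h_q$, then $(m\log m)^{-1/2}\sum_{j<m}H_q(G_j)$ converges in law to $\mathcal N(0,2\kappa_q^2)$. In both cases the variances converge too.
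\end{theorem}

For $H>h_q$, the Hermite process \cite{DM,Ta} is the continuous version of
\begin{equation}\label{hermite}
R^{(q)}_x=I_q\Bigl(C_H^q\,e_x(\Sigma)\prod_{j\le q}|\lambda_j|^{1/2-H}\Bigr).
\end{equation}
Its covariance is $\kappa_q^2\int_0^x\int_0^y|z-z'|^{q(2H-2)}dz\,dz'$. We say that a sequence of processes $(A_n)$ is \emph{admissible} if each $A_n$ is continuous and $X$-measurable, $A_n(0)=0$, and
\[
E[(A_n(x)-A_n(y))^2]\le C(|x-y|+|x-y|^2),\qquad x,y\in\R .
\]

\begin{lemma}\label{long}
Let $q\ge2$, $H\ge h_q$ and $g_q(\omega)=H_q(\omega(1))$. The sequences $A_n[g_q]/\beta_{q,n}$ and $J_n[H_q]/\beta_{q,n}$ are admissible, and at each $x$ their difference tends to $0$ in $L^2$. If $H>h_q$, both converge in $L^2$ to $R^{(q)}_x$.
\end{lemma}

\begin{proof}
We have $E[H_q(G_y)H_q(G_z)]=q!\rho(y-z)^q$ and $|\rho(y)|\le C(1+|y|)^{2H-2}$. So, before normalization, an increment between $x$ and $y$ of either process has variance at most $C\ell\int_0^\ell(1+z)^{q(2H-2)}dz$, where $\ell=\sqrt n|x-y|$. This gives admissibility.

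The stationary sequence $\int_0^1H_q(G_{j+y})dy-H_q(G_j)$ has covariance
\[
q!\int_0^1\!\!\int_0^1\bigl(\rho(j+y-z)^q-\rho(j+y)^q-\rho(j-z)^q+\rho(j)^q\bigr)dy\,dz=O(|j|^{q(2H-2)-1}),
\]
which is summable. Hence $\|A_n[g_q](x)-J_n[H_q](x)\|_2=O(n^{1/4})=o(\beta_{q,n})$.

If $H>h_q$ and $\varepsilon=n^{-1/2}$, then $A_n[g_q](x)/\beta_{q,n}=I_q\bigl(e_x(\Sigma)(\varphi_\varepsilon/\varepsilon)^{\otimes q}\bigr)$. This kernel converges pointwise to the kernel in (\ref{hermite}) and is dominated by its modulus.
\end{proof}

\subsection{Integrals of the local time}

For $a$ in $\mathcal E=L^2(\R,e^{-|x|}dx)$, put
\[
\Lambda_t(a)=2\int_0^{Y_t}a(x)\,dx-2\int_0^ta(Y_s)\,dY_s .
\]
The expected occupation density of $Y$ on $[0,T]$ is at most $Ce^{-|x|}$, and $\sup_{t\le T}|Y_t|$ has exponential moments. The Doob and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{Lam}
E\Bigl[\sup_{t\le T}\Lambda_t(a)^2\Bigr]\le C\|a\|_{\mathcal E}^2 .
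\end{equation}
If $a$ is locally absolutely continuous, the It\^o--Tanaka formula gives
\begin{equation}\label{tanaka}
\Lambda_t(a)=\int_0^ta'(Y_s)\,ds=\int_\R L_t^x\,a'(x)\,dx .
\end{equation}
By conditioning, all this applies to random $a$ independent of $Y$.

For $A=B$ or $A=R^{(q)}$, $\Lambda_t(A)$ is the Wiener integral $\int L_t^x\,dA_x$ given $Y$. Indeed, by (\ref{tanaka}), $\Lambda_t$ maps the piecewise linear interpolation of $A$ on a grid to the Wiener integral of the cell averages of $L_t$. These averages converge uniformly to $L_t$ as the mesh tends to $0$, with supports in a fixed compact set, and (\ref{Lam}) concludes. The conditional variance of this integral is positive for $t>0$.

\begin{lemma}\label{transfer}
Let $(A_n)$ be admissible, and suppose that $(X,A_n)\to(X,A)$ in the f.d.d.\ sense, where $A$ is continuous and $(X,A)$ is independent of $Y$. Then $\Lambda(A_n)\Rightarrow\Lambda(A)$. The same holds for finite families. It also holds jointly with any sequence of processes that converges jointly with $X$, $Y$ and every finite set of values of $A_n$.
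\end{lemma}

\begin{proof}
Let $\pi_ma=\sum_{-m^2\le j<m^2}a(j/m)\1_{[j/m,(j+1)/m)}$. By admissibility, $\sup_nE\|A_n-\pi_mA_n\|_{\mathcal E}^2\to0$ as $m\to\infty$. The same is true for $A$, by Fatou's lemma. In view of (\ref{Lam}), it suffices to treat
\[
\Lambda(\pi_mA_n)=\sum_jA_n(j/m)\,\Lambda(\1_{[j/m,(j+1)/m)})
\]
for fixed $m$. This is a finite linear combination of continuous processes that are measurable functions of $Y$ and do not depend on $n$. The coefficients converge jointly with $(X,Y)$, hence jointly with these processes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Proof of (\ref{odd})}\label{s31}

The involution $(\omega,u)\mapsto(\tau_u\omega,-u)$ preserves $\nu\otimes\mu$. Call $\Phi\in\LL$ \emph{antisymmetric} if $\Phi(\tau_u\omega,-u)=-\Phi(\omega,u)$. Since $f$ is odd and $(\tau_u\omega)(-u)=-\omega(u)$, the function $F$ is antisymmetric. So is every gradient $\nabla\psi(\omega,u)=\psi(\tau_u\omega)-\psi(\omega)$, $\psi\in L^2(\nu)$.

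\begin{lemma}\label{max}
If $\Phi$ is antisymmetric and $m\ge1$, then $\bigl\|\max_{j\le m}|\sum_{k<j}\Phi_k|\bigr\|_2\le5\sqrt m\,\|\Phi\|$.
\end{lemma}

\begin{proof}
The variables $D_k=\Phi_k-\bar\Phi(\omega_k)$ are martingale differences of norm at most $\|\Phi\|$. The vector $(\omega_m,-\xi_m,\dots,-\xi_1)$ has the same law as $(\omega_0,\xi_1,\dots,\xi_m)$. Hence the variables
\[
D_k^*=\Phi(\omega_{k+1},-\xi_{k+1})-\bar\Phi(\omega_{k+1})=-\Phi_k-\bar\Phi(\omega_{k+1}),
\]
read from $k=m-1$ down to $k=0$, are also martingale differences of norm at most $\|\Phi\|$. Now
\[
2\sum_{k<j}\Phi_k=\sum_{k<j}D_k-\sum_{k<j}D_k^*+\bar\Phi(\omega_0)-\bar\Phi(\omega_j).
\]
Apply Doob's inequality to the two sums, and bound $\max_j\bar\Phi(\omega_j)^2$ by $\sum_j\bar\Phi(\omega_j)^2$. The maximum of the right-hand side then has norm at most $(2\sqrt m+4\sqrt m+1+\sqrt{m+1})\|\Phi\|$.
\end{proof}

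\emph{Martingale approximation.} Write $F=F^\nabla+F^\perp$, where $F^\nabla$ is the orthogonal projection of $F$ on the closure of the gradients. Both terms are antisymmetric. For antisymmetric $\Phi$ one has $\langle\Phi,\nabla\psi\rangle=-2\langle\bar\Phi,\psi\rangle$. Hence $\overline{F^\perp}=0$, and
\[
M_n(t)=n^{-1/2}\sum_{k<\fl{nt}}F_k^\perp
\]
is a martingale. The sum of the $(\nabla\psi)_k$ telescopes. Also $m^{-1}E[\max_{j\le m}\psi(\omega_j)^2]\to0$, because the $\psi(\omega_j)$ are identically distributed and square integrable. By Lemma \ref{max},
\[
\limsup_n\Bigl\|\sup_{t\le T}|n^{-1/2}U_n(f,t)-M_n(t)|\Bigr\|_2\le5\sqrt T\inf_\psi\|F^\nabla-\nabla\psi\|=0 .
\]
In particular $\sigma(f)^2:=\|F^\perp\|^2$ is the limit of $n^{-1}E[U_n(f,1)^2]$. For $k\ge1$, antisymmetry gives $E[F_0F_k]=-\langle\bar F,\mathcal P_1^{k-1}\bar F\rangle\le0$. So the series in the statement has terms of one sign and Ces\`aro sum $\sigma(f)^2$, and therefore converges to $\sigma(f)^2$.

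\emph{Convergence of $M_n$.} For a.e.\ $u$, both $F(\cdot,u)$ and $\nabla\psi(\cdot,u)$ have $\nu$-mean zero. The same then holds for $F^\perp(\cdot,u)$, so that
\begin{equation}\label{orth}
E[\xi_1F_0^\perp]=0 .
\end{equation}
Consider the martingale differences $(\xi_{k+1},F_k^\perp)$, conditionally on $\omega_0=\omega$. By the ergodic theorem, for $\nu$-a.e.\ $\omega$ their averaged conditional covariance matrices converge a.s.\ to $\operatorname{diag}(1,\sigma(f)^2)$, and the conditional Lindeberg condition holds. The martingale invariance principle \cite[Theorem VIII.3.33]{JS} thus applies for $\nu$-a.e.\ $\omega$. Since $X^{(n)}$ has law $\nu$ and $Y_{\fl{nt}/n}-Y_t\to0$ locally uniformly, we get, for every bounded Lipschitz functional $\Psi$,
\[
E[\Psi(Y,M_n)\mid X]\longrightarrow E[\Psi(Y,\sigma(f)W)]\quad\text{in }L^1 .
\]
Consequently, whenever $X$-measurable random elements $\Xi_n$ converge in law to $\Xi$,
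\begin{equation}\label{joint}
(\Xi_n,Y,M_n)\xrightarrow{\ \rm law\ }(\Xi,Y,\sigma(f)W),\quad\text{with independent components.}
\end{equation}
Taking $\Xi_n=X$ proves (\ref{odd}). The argument applies without change to several odd functions at once.

\emph{Non-degeneracy.} If $f$ is linear, $U_n(f,1)$ is a multiple of $n^{H/2}Z_1$, so $\sigma(f)=0$. Conversely, let $\sigma(f)=0$. Then $F$ is an a.e.\ limit of gradients. Gradients satisfy
\[
\Phi(\omega,u+v)=\Phi(\omega,u)+\Phi(\tau_u\omega,v).
\]
Since $\mu$ is equivalent to Lebesgue measure, $F$ satisfies this identity for a.e.\ $(\omega,u,v)$. So there are $u,v>0$ such that $f(X_{u+v})=f(X_u)+f(X_{u+v}-X_u)$ a.s. The pair $(X_u,X_{u+v}-X_u)$ has a positive density, hence $f(a+b)=f(a)+f(b)$ for a.e.\ $(a,b)$.

The function $f$ is locally integrable, because the density of $Z_1$ is bounded below on compact sets. Integrating over $b\in[0,1]$ shows that $f$ agrees a.e.\ with a continuous function. That function is additive, hence linear.

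\subsection{Proof of (\ref{even})}

Let $f$ be even and put $g=\bar F$.

\medskip\noindent\emph{Step 1: separating $X$ from $Y$.} We claim that
\begin{equation}\label{sep}
\Bigl\|\sup_{t\le T}\bigl|U_n(f,t)-\sqrt n\,\Lambda_t(A_n[g])\bigr|\Bigr\|_2\le C\sqrt n .
\end{equation}
By (\ref{tanaka}), $\sqrt n\,\Lambda_t(A_n[g])=\int_0^{nt}g(\omega_s)\,ds$. The variable $F_k-\int_k^{k+1}g(\omega_s)\,ds$ has conditional expectation $\int_0^1(g-\mathcal P_sg)(\omega_k)\,ds$ given $\mathcal F_k$. Since $0\le\int_0^1(1-e^{-sa})\,ds\le1-e^{-a}$ for $a\ge0$, the spectral theorem provides $\psi\in L^2(\nu)$ with
\[
\int_0^1(g-\mathcal P_sg)\,ds=\psi-\mathcal P_1\psi .
\]
Therefore
\[
F_k-\int_k^{k+1}g(\omega_s)\,ds=D_k+\psi(\omega_k)-\psi(\omega_{k+1}),
\]
where the $D_k$ are stationary square integrable martingale differences. Doob's inequality bounds their partial sums. The boundary terms $\psi(\omega_j)$ and $\int_j^{j+1}|g(\omega_s)|\,ds$ have maxima over $j\le nT$ of norm $O(\sqrt n)$. This proves (\ref{sep}).

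The normalization in (\ref{even}) is $\sqrt n\,\beta_{d,n}$. By (\ref{sep}) and Lemma \ref{transfer}, it remains to show that $A_n[g]/\beta_{d,n}$ is admissible and to find its f.d.d.\ limit jointly with $X$.

\medskip\noindent\emph{Step 2: the kernels of $g$.} Let $\epsilon_u=|u|^{-H}\varphi_u$, a unit vector. Expand $f(X_u)=\sum_qa_q(u)I_q(\epsilon_u^{\otimes q})$. The functions $a_q$ are even, vanish for odd $q$, and satisfy
\begin{equation}\label{pars}
\sum_qq!\,\|a_q\|^2_{L^2(\mu)}=E[f(Z_1)^2]<\infty .
\end{equation}
Let $q_0$ be the least even integer $q\ge2$ with $H<h_q$. From now on $q\ge2$ is even. Put
\[
\Gamma_{q,u}=\epsilon_u^{\otimes q}-\1_{\{q<q_0\}}|u|^{q(1-H)}\varphi_1^{\otimes q},\qquad k_q=\int a_q(u)\,\Gamma_{q,u}\,\mu(du).
\]
The kernels $k_q$ are continuous on $(\R\setminus\{0\})^q$, and
\begin{equation}\label{dec}
g=\sum_{q<q_0}c_qg_q+g^\circ,\qquad g^\circ=\sum_qI_q(k_q).
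\end{equation}
We shall see that $g^\circ$ has short memory, whatever the value of $H$.

For kernels on $\R^q$ and $\theta\in\R$, define
\[
\langle k,k'\rangle_\theta=\int_{\{\Sigma=\theta\}}k\,\overline{k'}\,d\lambda_1\cdots d\lambda_{q-1},\qquad\tn k^2=\sup_\theta\langle k,k\rangle_\theta .
\]
By Plancherel's theorem,
\begin{equation}\label{var}
E\bigl[\bigl(A_n[I_q(k)](x)-A_n[I_q(k)](y)\bigr)^2\bigr]\le2\pi\sqrt n\,|x-y|\;q!\,\tn k^2 .
\end{equation}
By Young's convolution inequality,
\begin{equation}\label{young}
\tn{v_1\otimes\dots\otimes v_q}\le\prod_j\|v_j\|_{2p_j}\qquad\text{if }1\le p_j\le\infty\text{ and }\sum_j(1-1/p_j)=1 .
\end{equation}
Let $\chi_M$ be an even continuous function with values in $[0,1]$, compactly supported in $\R\setminus\{0\}$, and equal to $1$ when $1/M\le|\lambda|\le M$. We claim that
\begin{equation}\label{trunc}
\sum_qq!\,\tn{k_q}^2<\infty\qquad\text{and}\qquad\lim_{M\to\infty}\tn{(1-\chi_M^{\otimes q})k_q}=0\ \text{ for each }q .
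\end{equation}

\emph{Case $q\ge q_0$.} The function $s=|\varphi_1|^2$ is a probability density, and $|\epsilon_u(\lambda)|^2=|u|s(u\lambda)$. We have $s(\lambda)\le C\min(1,\lambda^{-2})|\lambda|^{1-2H}$. So $s\in L^{q/(q-1)}$, because $H<h_q$. By (\ref{young}), $s^{*q_0}$ is bounded, and
\[
\tn{\Gamma_{q,u}}^2=|u|\sup s^{*q}\le|u|\sup s^{*q_0}.
\]
The Minkowski and Cauchy--Schwarz inequalities give $\tn{k_q}\le C\|a_q\|_{L^2(\mu)}$, with $C$ independent of $q$. Next, $0\le1-\chi_M^{\otimes q}\le\sum_j(1-\chi_M(\lambda_j))$. So (\ref{young}), with all $p_j=q/(q-1)$, shows that $\tn{(1-\chi_M^{\otimes q})\Gamma_{q,u}}\to0$ for each $u\neq0$.

\emph{Case $q<q_0$.} Here $H\ge3/4$. Let $\tilde\epsilon_u=u|u|^{-H}\varphi_1$ and $\delta_u=\epsilon_u-\tilde\epsilon_u$. As $q$ is even,
\[
\Gamma_{q,u}=\epsilon_u^{\otimes q}-\tilde\epsilon_u^{\otimes q}=\sum_{j=1}^q\epsilon_u^{\otimes(j-1)}\otimes\delta_u\otimes\tilde\epsilon_u^{\otimes(q-j)} .
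\]
From $|e_u(\lambda)-ue_1(\lambda)|\le\min\bigl(2|u|,(u^2+|u|)|\lambda|/2\bigr)$ we get
\[
|\delta_u(\lambda)|\le C(1+|u|)^2\min(1,|\lambda|)\,|\lambda|^{1/2-H}.
\]
Thus $\delta_u$ is bounded and tends to $0$ both at $0$ and at infinity. Apply (\ref{young}) with exponent $p_j=\infty$ for the factor $\delta_u$, and $1$ for the others. This gives $\tn{\Gamma_{q,u}}\le C(1+|u|)^{q+1}$ and, as before, $\tn{(1-\chi_M^{\otimes q})\Gamma_{q,u}}\to0$.

In both cases, Minkowski's inequality and dominated convergence in $u$ give the limit in (\ref{trunc}). The summability follows from (\ref{pars}).

\medskip\noindent\emph{Step 3: a central limit theorem for $g^\circ$.} By (\ref{var}) and (\ref{trunc}), the sequence $n^{-1/4}A_n[g^\circ]$ is admissible. We show that, jointly with $X$, it converges in the f.d.d.\ sense to $\gamma(f)B$, where
\begin{equation}\label{gamma}
\gamma(f)^2=2\pi\sum_qq!\,\langle k_q,k_q\rangle_0 .
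\end{equation}
By (\ref{var}) and (\ref{trunc}), replacing $g^\circ$ by $\sum_{q\le M}I_q(\chi_M^{\otimes q}k_q)$ causes an $L^2$ error which tends to $0$ as $M\to\infty$, uniformly in $n$. The corresponding constants (\ref{gamma}) converge as well. So it suffices to consider finitely many kernels $k$ that are continuous and compactly supported in $(\R\setminus\{0\})^q$.

The variable $n^{-1/4}A_n[I_q(k)](x)$ is the multiple integral, with respect to $X^{(n)}$, of $k^{n}=n^{-1/4}e_{\sqrt nx}(\Sigma)k$. Two such variables of the same order have covariance
\[
q!\int_\R e_x(\theta)\overline{e_y(\theta)}\,\langle k,k'\rangle_{\theta/\sqrt n}\,d\theta\longrightarrow2\pi\,q!\,\langle k,k'\rangle_0\,E[B_xB_y],
\]
since $\theta\mapsto\langle k,k'\rangle_\theta$ is bounded and continuous.

For the contractions, let $\hat e=|e_{\sqrt nx}|\1_{[-K,K]}$, where $|\Sigma|\le K$ on the support of $k$. Then $\|\hat e\|_1=O(\log n)$ and $\|\hat e\|_2=O(n^{1/4})$. For $1\le r<q$, the function $k^n\otimes_rk^n$ is supported in a fixed cube of $\R^{2q-2r}$. There it is bounded by $Cn^{-1/2}\,\hat e*\hat e$, evaluated at the sum of the variables. Hence
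\[
\|k^n\otimes_rk^n\|_2\le Cn^{-1/2}\|\hat e\|_1\|\hat e\|_2=O(n^{-1/4}\log n).
\]
The values of $X$ lie in the first chaos of $X^{(n)}$, which is orthogonal to the others. Theorem \ref{pt} now gives the claim, with $B$ independent of $X$, and for several functions $f$ at once.

\medskip\noindent\emph{Step 4: conclusion.} We use (\ref{dec}). Admissibility of $A_n[g]/\beta_{d,n}$ follows from Step 3 and Lemma \ref{long}.

If $H<h_d$, then $d\ge q_0$, so $g=g^\circ$ and Step 3 applies. If $H\ge h_d$, then $d<q_0$. The terms $g^\circ$ and $c_qg_q$ with $d<q<q_0$ contribute $o(\beta_{d,n})$, so only $c_dg_d$ remains. For $H>h_d$, Lemma \ref{long} gives the limit $c_dR^{(d)}$ in $L^2$. For $H=h_d$, Lemma \ref{long} and Theorem \ref{bm} show that the increment of $A_n[g_d]/\beta_{d,n}$ between $x$ and $y$ is asymptotically Gaussian, with variance tending to $\kappa_d^2|x-y|$. By polarization and Theorem \ref{pt}, the f.d.d.\ limit is $\kappa_dB$, with $B$ independent of $X$. This proves (\ref{even}).

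We turn to the joint convergence. The limits $R^{(d)}$ hold in $L^2$ and are functions of $X$, so they can be appended to any convergence that is joint with $X$. Suppose that $H=h_d$, and let $k$ be a kernel of order $d$ as in Step 3. Since $\varphi_1^{\otimes d}\,\overline k$ is bounded and compactly supported,
\[
E\bigl[A_n[g_d](x)\,A_n[I_d(k)](y)\bigr]=O(\sqrt n)=o(n^{1/4}\beta_{d,n}).
\]
By Theorem \ref{pt}, the critical Brownian motion is independent of those of Step 3. Finally, apply (\ref{joint}) with $\Xi_n$ made of $X$ and finitely many values of the processes $A_n[g]/\beta_{d,n}$. Lemma \ref{transfer} then gives the joint convergence with the odd variations.

\medskip\noindent\emph{Step 5: positivity of $\gamma(f)$.} Let $H<h_d$. Then $c_q=0$ for $q<q_0$, so for every $q$
\[
k_q(\lambda)=C_H^q\,\ell_q(\lambda)\prod_j|\lambda_j|^{1/2-H},\qquad\ell_q(\lambda)=\int a_q(u)|u|^{-qH}\prod_je_u(\lambda_j)\,\mu(du).
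\]
The function $\ell_q$ is continuous on $\R^q$. If $\gamma(f)=0$, it therefore vanishes on the whole hyperplane $\{\Sigma=0\}$. At the point $(z,-z,0,\dots,0)$ this gives
\[
\int a_q(u)|u|^{q(1-H)}\,\frac{1-\cos uz}{u^2}\,\mu(du)=0,\qquad z\in\R .
\]
Differentiating twice in $z$, we see that the even finite measure $a_q(u)|u|^{q(1-H)}\mu(du)$ has zero Fourier transform. Thus $a_q=0$ a.e.\ for all $q\ge1$, and $f$ is a.e.\ constant. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{cor}}

Part (1) is Theorem \ref{main}(1) for $f(x)=\operatorname{sgn}(x)|x|^p$. For $f(x)=|x|^p$, the identity $m_{p+2}=(p+1)m_p$ gives $a_2(u)=\frac p2m_p|u|^{pH}$. Hence $c_2=\frac p2m_pm_{2+(p-2)H}>0$ and $d=2$.\qed

\section{Proof of Theorem \ref{hit}}\label{s4}

We may assume that $E[f(N)]=0$. Let $d'$ be the least integer $q\ge2$ with $H<h_q$, so that $\sum_j|\rho(j)|^{d'}<\infty$. Write
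\[
f=\sum_{q<d'}b_qH_q+f^\circ .
\]
Put $\theta_n(t)=T_{\fl{nt},n}$. The variables $n(T_{k+1,n}-T_{k,n})$ are i.i.d.\ with mean $1$ and finite variance, and their law does not depend on $n$. So $\theta_n(t)\to t$ in probability, locally uniformly in $t$.

\subsection{Convergence of $J_n[f]$}

We have
\begin{equation}\label{Jvar}
E\bigl[(J_n[f^\circ](x)-J_n[f^\circ](y))^2\bigr]\le\sqrt n\,|x-y|\sum_j|\rho(j)|^{d'}\sum_{q\ge d'}q!\,b_q^2 .
\end{equation}
With Lemma \ref{long}, this shows that $J_n[f]/\beta_{d,n}$ is admissible. It also lets us truncate the Hermite expansion of $f$ when computing f.d.d.\ limits. Each remaining term is covered by Theorem \ref{bm} or Lemma \ref{long}, and different chaoses are orthogonal. As in Step 4 above, Theorem \ref{pt} yields $(X,J_n[f]/\beta_{d,n})\to(X,A)$ in the f.d.d.\ sense, jointly for finitely many $f$.

We now prove tightness in $C(\R)$. For the terms with $q<d'$, it follows from admissibility, hypercontractivity and Kolmogorov's criterion. For $f^\circ$, we follow \cite{MPZ}. By stationarity it is enough to work on $[0,\infty)$.

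The spectral density of $(G_j)_{j\in\Z}$ dominates $|\varphi_1|^2$ on $[-\pi,\pi]$, so its logarithm is integrable. Let $\mathcal G_j=\sigma(G_i:i\le j)$. By the Kolmogorov--Szeg\H{o} theorem,
\[
G_j=\alpha\tilde G_j+\zeta_j,\qquad\alpha\tilde G_j=E[G_j\mid\mathcal G_{j-1}],\qquad0\le\alpha<1,
\]
where $(\tilde G_j)$ is a stationary standard Gaussian sequence and the $\zeta_j$ are i.i.d. The variables $f^\circ(G_j)-E[f^\circ(G_j)\mid\mathcal G_{j-1}]$ are stationary ergodic martingale differences. Their contribution is tight, by the martingale invariance principle.

If $\alpha=0$ nothing else remains. Otherwise, for $j\ge1$,
\[
\alpha^2E[\tilde G_0\tilde G_j]=\rho(j)-E[\zeta_{-j}G_0].
\]
The last term is square summable by Bessel's inequality, so the covariance of $\tilde G$ belongs to $\ell^{d'}(\Z)$. Moreover $E[f^\circ(G_j)\mid\mathcal G_{j-1}]=\sum_{q\ge d'}b_q\alpha^qH_q(\tilde G_j)$. Choose $p>2$ with $\alpha\sqrt{p-1}<1$. By hypercontractivity, the increment between $x$ and $y$ of the corresponding part of $n^{-1/4}J_n[f^\circ]$ has $L^p$ norm at most
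\[
C|x-y|^{1/2}\sum_{q\ge d'}|b_q|\sqrt{q!}\,\bigl(\alpha\sqrt{p-1}\bigr)^q\le C|x-y|^{1/2}.
\]
Kolmogorov's criterion completes the proof of tightness.

\subsection{Odd functions}

A step of the walk $(Y^{(n)}_{nT_{k,n}})_k$ from $j$ to $j+1$ adds $f(G_j)$ to $V_n$, and the reverse step adds $-f(G_j)$. Hence, as in \cite{KL1,Z1},
\[
V_n(f,t)=J_n[f](Y_{\theta_n(t)}).
\]
The triple $(X,Y,J_n[f]/\beta_{d,n})$ converges in law to $(X,Y,A)$ for the locally uniform topology, and $\theta_n$ tends to the identity. Part (1) follows.

\subsection{Even functions}

Now both steps add $f(G_j)$. Put $\eta(y)=f(G_{\fl y})$ and $t_k=nT_{k,n}$. Condition on $\mathcal F_{t_k}$, and let $j=Y^{(n)}_{t_k}$. The $k$th term of $V_n$ has conditional mean $\frac12(f(G_{j-1})+f(G_j))$. So does $\int_{t_k}^{t_{k+1}}\eta(Y^{(n)}_s)\,ds$, because $Y^{(n)}$ spends on average a time $1/2$ on each side of $j$ before leaving $(j-1,j+1)$.

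Conditioning on $Y$ shows that both variables have $L^2$ norm at most $\|t_1\|_2\|f(N)\|_2$. Their differences are thus martingale differences, bounded in $L^2$. By (\ref{tanaka}) and Doob's inequality,
\[
\Bigl\|\sup_{t\le T}\bigl|V_n(f,t)-\sqrt n\,\Lambda_{\theta_n(t)}(J_n[f])\bigr|\Bigr\|_2\le C\sqrt n .
\]
Lemma \ref{transfer} gives $\Lambda(J_n[f]/\beta_{d,n})\Rightarrow\Lambda(A)$, jointly with the odd variations. The limit is continuous, so the time change $\theta_n$ does not affect it. This proves part (2) and the joint convergence.\qed

\section{Proof of Theorem \ref{ito}}\label{s5}

We need a version of Lemma \ref{max} that does not rely on stationarity. For a Borel function $K$ on $\R^2$, set $\|K\|_n^2=\iint K(x,x+u/\sqrt n)^2\,\mu(du)\,dx$.

\begin{lemma}\label{max2}
If $K(y,x)=-K(x,y)$, then
\[
\Bigl\|\sup_{t\le T}\Bigl|\sum_{1\le k<\fl{nt}}K(Y_{k/n},Y_{(k+1)/n})\Bigr|\Bigr\|_2\le C\sqrt n\,\|K\|_n .
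\]
\end{lemma}

\begin{proof}
The proof of Lemma \ref{max} uses only reversibility and Doob's inequality given the starting point. It therefore applies to the walk $(Y_{k/n})_k$ started from Lebesgue measure, with $\|K\|_n$ in place of $\|\Phi\|$. The density of $Y_{2^j/n}$ is at most $(n2^{-j})^{1/2}$. By the Markov property, the maximal partial sum over the block $2^j\le k<2^{j+1}$ has norm at most $5\cdot2^{j/2}(n2^{-j})^{1/4}\|K\|_n$. Sum over the $j$ with $2^j\le nT$.
\end{proof}

\subsection{Proof of (\ref{weight})}

Let $v$ be a continuous $X$-measurable function supported in a deterministic interval $[-M,M]$. For antisymmetric $\Phi\in\LL$, put
\[
S_n(v,\Phi)(t)=n^{-1/2}\sum_{k<\fl{nt}}\frac{v(Y_{k/n})+v(Y_{(k+1)/n})}2\,\Phi_k .
\]
Since $Y$ is bounded on $[0,T]$, we may multiply $w\circ X$ by a cutoff function. So it suffices to prove that $S_n(v,F)\Rightarrow\sigma(f)\int_0^tv(Y_s)\,dW_s$.

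We have $\Phi_k=K(Y_{k/n},Y_{(k+1)/n})$ for the antisymmetric kernel $K(x,y)=\Phi(\tau_{\sqrt nx}X^{(n)},\sqrt n(y-x))$. With $\mathcal D=\{(x,y):\min(|x|,|y|)\le M\}$, stationarity gives $E\|\1_{\mathcal D}K\|_n^2\le4M\|\Phi\|^2$. Apply Lemma \ref{max2} conditionally on $X$, and bound the term $k=0$ directly. With the convention $0/0=0$, we obtain
\begin{equation}\label{Sv}
E\Bigl[\|v\|_\infty^{-2}\sup_{t\le T}S_n(v,\Phi)(t)^2\Bigr]\le C\|\Phi\|^2 ,
\end{equation}
where $C$ depends only on $T$ and $M$. By (\ref{Sv}), we may mollify $v$ and assume that it is $C^2$. We may also replace $F^\nabla$ by a gradient $\nabla\psi$.

Let $\psi_n(x)=\psi(\tau_{\sqrt nx}X^{(n)})$. The kernel of $S_n(v,\nabla\psi)$ equals
\[
(v\psi_n)(y)-(v\psi_n)(x)-\tfrac12\bigl(\psi_n(x)+\psi_n(y)\bigr)\bigl(v(y)-v(x)\bigr).
\]
The first two terms telescope and contribute at most $2\|v\|_\infty n^{-1/2}\max_{j\le nT}|\psi(\omega_j)|$, which tends to $0$ in probability. The last term is antisymmetric and supported in $\mathcal D$, and its norm $\|\cdot\|_n$ is $O(n^{-1/2})$ in probability. By Lemma \ref{max2}, $S_n(v,\nabla\psi)\to0$ uniformly on $[0,T]$, in probability.

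By Taylor's formula, up to an error which is uniformly $O(n^{-1/2})$ in probability,
\[
S_n(v,F^\perp)(t)=n^{-1/2}\sum_{k<\fl{nt}}v(Y_{k/n})F_k^\perp+\frac1{2n}\sum_{k<\fl{nt}}v'(Y_{k/n})\,\xi_{k+1}F_k^\perp .
\]
By (\ref{orth}) and the ergodic theorem, the process $n^{-1}\sum_{k<\fl{nt}}\xi_{k+1}F_k^\perp$ tends to $0$ uniformly on $[0,T]$, in probability. Its total variation is bounded in $L^1$. Approximating the continuous path $v'\circ Y$ by step functions, we see that the second sum is negligible.

The first sum is the integral of the adapted process $v(Y_{\fl{nt}/n})$ against the martingale $M_n$. Integrand and integrator converge jointly with $(X,Y)$ by (\ref{joint}), and $\sup_nE[M_n(T)^2]<\infty$. Under these conditions the stochastic integrals converge jointly as well \cite[Theorem 2.2]{KP}. This proves (\ref{weight}).

\subsection{Proof of (\ref{trap})}

By localization we may assume that $\phi$ has compact support. Let $\varpi$ be the modulus of continuity of $\phi'''$, which is then bounded. The error in the trapezoidal rule is
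\begin{align*}
\frac{\phi'(a)+\phi'(b)}2(b-a)-\phi(b)+\phi(a)&=\frac12\int_a^b(z-a)(b-z)\phi'''(z)\,dz\\
&=\frac{\phi'''(a)+\phi'''(b)}{24}(b-a)^3+r(a,b),
\end{align*}
where $r$ is antisymmetric and $|r(a,b)|\le\varpi(|b-a|)|b-a|^3$. The main term is covered by (\ref{weight}), with $f(x)=x^3$ and $w=\phi'''/12$.

For the remainder, take $K_n(x,y)=n^{3H/2}r(X_x,X_y)\1_{\{|x|,|y|\le M\}}$. Then
\[
E\|K_n\|_n^2\le2M\,E\bigl[\varpi(n^{-H/2}|Z_1|)^2Z_1^6\bigr]\longrightarrow0 .
\]
By Lemma \ref{max2}, the remainder is negligible on the event $\{\sup_{t\le T}|Y_t|\le M\}$; the term $k=0$ is $O(n^{-1/2})$ in probability. Letting $M\to\infty$ ends the proof.\qed

\end{document}
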